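# Decorrelation times of extended canonical Monte Carlo methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Monte Carlo methods that reach macrostates with negative heat capacity by coupling the system to a finite bath. Simulations of Potts models have suggested that their decorrelation time grows with the system size as $\tau\propto N^{\alpha}$, with $\alpha\approx0.2$. We prove two theorems about this exponent. First, the optimal value $\alpha=0$ is attained along the anomalous branch, for every $q\ge3$, whenever the normalized couplings are small and their second eigenvalue is below $2/q$. This covers expander graphs of large fixed degree and hypercubic lattices with slowly decaying interactions. Second, on the nearest-neighbor square lattice with $q\ge5$, the mean of $\tau$ over any interval of coexistence energies is at least $c\sqrt N/(\log N)^2$. This holds for the extended Metropolis and Swendsen–Wang algorithms that obey detailed balance. The weak power law therefore cannot persist throughout any such interval.

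## 1 Introduction

Our subject is the speed of the Monte Carlo (MC) methods obtained when the Gibbs canonical ensemble is replaced by Hetherington's Gaussian ensemble [1]:

$$\pi(\sigma)\propto\exp\Big[-\beta_eE(\sigma)-\frac{\lambda}{2N}\big(E(\sigma)-N\varepsilon_e\big)^2\Big].\tag{1}$$

Here $N$ is the number of spins and $\lambda>0$. This ensemble describes a bath whose inverse temperature

$$\beta_\omega(E)=\beta_e+\lambda(E/N-\varepsilon_e)\tag{2}$$

responds to the energy of the system. Such a bath can stabilize macrostates with negative heat capacity [1–3].

Velazquez and Curilef [4] inserted Eq. (2) into the Metropolis and Swendsen–Wang (SW) algorithms. For the ten-state Potts model on the square lattice they measured $\tau\propto N^{0.2}$, and they estimated the cost of the whole caloric curve at $N^{0.7}$ MC steps. They later restored detailed balance in the cluster algorithms and found $\alpha=0.14$–$0.18$ for $q=7$ [5]. A related microcanonical method has handled $10^6$ spins [6]. Other simulations indicate exponential slowing down near the energies where droplets appear or change shape [7,8].

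The rigorous results closest to this problem concern other ensembles. Canonical dynamics on the torus is exponentially slow at the transition for $q>4$ [9]. Fast mixing is known for modified tempering on the complete graph [10], for the fixed-magnetization Ising model on random regular graphs [11], and for Ising models within a stable phase [12]. We know of no size-independent bound on $\tau$ along the anomalous branch of a Potts model of bounded degree. Nor do we know of a rigorous test of the exponents in [4,5].

We provide both. Theorem 1 removes the divergence of $\tau$ when the couplings have good spectral expansion. Theorem 2 shows that this cannot happen in the nearest-neighbor model, where the exponent averaged over energies is at least $1/2$.

Several tools are borrowed. The upper bound uses the discrete Bochner method [13], with a two-spin estimate of the kind proved for Ising spins by Wang [14]. Modifying a weight outside the region of interest appears in Monmarché's work on metastable diffusions [15], and our concentration step is a mean-field estimate in the spirit of [16]. The lower bound uses a test function, as Li and Sokal did [17], and successive crossings, as in [9].

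Section 2 derives one general lower bound and one general upper bound on $\tau$. Section 3 applies them to Potts models, and Section 4 discusses what remains open.

## 2 The proposal

### 2.1 Overview

Let $P$ be the kernel of one MC step, irreducible and reversible with respect to $\pi$. Let $\bar E_M$ be the mean energy over $M$ consecutive steps of the stationary chain. As in [4], put

$$\tau_M=\frac{M\operatorname{Var}\bar E_M}{\operatorname{Var}E},\qquad \tau=\lim_{M\to\infty}\tau_M .$$

With $E_0=E-\langle E\rangle$, the spectral theorem gives $\tau+1=2\langle E_0(1-P)^{-1}E_0\rangle/\operatorname{Var}E$. By the Cauchy–Schwarz inequality, every nonconstant observable $g$ satisfies

$$\tau+1\ge\frac{2\operatorname{Cov}(E,g)^2}{\mathcal D(g)\operatorname{Var}E},\qquad \mathcal D(g)=\frac12\sum_{\sigma,\sigma'}\pi(\sigma)P(\sigma,\sigma')\big[g(\sigma)-g(\sigma')\big]^2.\tag{3}$$

Conversely, if all nontrivial eigenvalues of $P$ have modulus at most $e^{-c}$, then $\tau_M\le1+2/(e^c-1)$ for every $M$. The same bound then holds with any observable in place of $E$.

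A *Metropolis move* chooses a site and one of the $q$ colors uniformly, and accepts the change with probability $\min\{1,\pi(\sigma')/\pi(\sigma)\}$. A Metropolis MC step consists of $N$ moves. Throughout, $c$ and $C$ denote positive constants independent of $N$, which may change from line to line.

### 2.2 Application in Monte Carlo methods

#### 2.2.1 A sum rule

Fix $\beta_e$ and $\lambda$, and let $\varepsilon_e=\varepsilon$ range over an interval $I$. Write $[\,\cdot\,]_I$ for the increment across $I$.

**Lemma 1.** *If $g_\varepsilon$ is Lipschitz in $\varepsilon$ and $\mathcal D(g_\varepsilon)\le\mathcal D_*$ on $I$, then*

$$\int_I(\tau+1)\,d\varepsilon\ge\frac{2}{\lambda\mathcal D_*}\,\frac{\Big([\langle g\rangle]_I-\int_I\langle\partial_\varepsilon g\rangle\,d\varepsilon\Big)^2}{[\langle E\rangle]_I}.$$

*Proof.* Differentiating Eq. (1) gives

$$\partial_\varepsilon\langle g\rangle=\lambda\operatorname{Cov}(E,g)+\langle\partial_\varepsilon g\rangle,\qquad \partial_\varepsilon\langle E\rangle=\lambda\operatorname{Var}E.$$

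Integrate Eq. (3) and use $\int\operatorname{Cov}^2/\operatorname{Var}\ge(\int\operatorname{Cov})^2/\int\operatorname{Var}$. ∎

#### 2.2.2 A convexity criterion

Let $\Sigma\subset\mathbb R^q$ be the probability simplex and $T=\{v\in\mathbb R^q:\sum_av(a)=0\}$. Identify a configuration with the vertex $x=(e_{\sigma_1},\dots,e_{\sigma_N})$ of $\Sigma^N$.

Consider a distribution proportional to $e^{W(x)}$, where $W$ is smooth with Hessian $H=(H_{ij})$. Let $\nu_i(a)$ be the conditional probability that spin $i$ has color $a$, given the other spins.

**Lemma 2.** *Let $w$ be a symmetric matrix with entries in $[0,3\delta]$ and row sums at most $3$. Suppose that:*

1. *$|\nabla_iW|\le K$ and $|H_{ij}|\le Kw_{ij}$ on $\Sigma^N$;*
2. *for $i\ne j$, the block $H_{ij}$ changes by at most $K\delta w_{ij}$ when only $x_i$ and $x_j$ move;*
3. *at every configuration and for every $v\in T^N$,*

$$\sum_{i,a}\frac{v_i(a)^2}{\nu_i(a)}-v\cdot Hv\ge c_1\|v\|^2.\tag{4}$$

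*If $\delta\le\delta_0(q,K,c_1)$, the nontrivial eigenvalues of the Metropolis step have modulus at most $e^{-c}$, with $c=c(q,K,c_1)>0$.*

*Proof.* Let $D_if=f-\nu_i(f)$, $\mathcal L=\sum_iD_i$ and $\mathcal E(f)=\langle f\mathcal Lf\rangle$. Define $v_i\in T$ by

$$v_i(a)=\nu_i(a)\big[f(\sigma^{i\to a})-\nu_i(f)\big].$$

Then $\mathcal E(f)=\langle\sum_{i,a}v_i(a)^2/\nu_i(a)\rangle$. By condition 1 the $\nu_i(a)$ are bounded below, so $\mathcal E(f)$ is comparable to $\langle\|v\|^2\rangle$.

Fix $i\ne j$ and all other spins. The law of the remaining pair is proportional to $\mu(a)\mu'(a')e^{M(a,a')}$. Here $\mu,\mu'$ are probability vectors bounded below, and $M$ is the mixed second difference of $W$ relative to color 1. Thus $|M|\le Cw_{ij}$.

Decompose $f=\mathrm{const}+\varphi(a)+\psi(a')+\zeta(a,a')$, with each term centered in each of its arguments under $\mu\otimes\mu'$. Consider the quadratic form

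$$B(f)=\langle D_if\,D_jf+v_i\cdot Mv_j\rangle_{ij},$$

where the average is over the pair. At $M=0$ it equals $\|\zeta\|^2$, the norm being that of $L^2(\mu\otimes\mu')$. Hence the terms involving $\zeta$ contribute at least

$$(1-Cw_{ij})\|\zeta\|^2-Cw_{ij}\|\zeta\|\,(\|\varphi\|+\|\psi\|).$$

When $\zeta=0$, we have $\langle D_if\,D_jf\rangle_{ij}=-\langle D_if\;\nu_j(\psi)\rangle_{ij}$. Also $\nu_j(\psi)=\sum_{a'}M(a,a')\mu'(a')\psi(a')+O(w_{ij}^2\|\psi\|)$. To first order in $M$, the first term of $B$ is therefore $-(\mu\varphi)\cdot M(\mu'\psi)$, and the second term is its opposite. Completing the square in $\|\zeta\|$, we obtain for general $f$

$$B(f)\ge-Cw_{ij}^2\big(\|\varphi\|^2+\|\psi\|^2\big)\ge-Cw_{ij}^2\big\langle|v_i|^2+|v_j|^2\big\rangle_{ij}.$$

Since $v_i,v_j\in T$, condition 2 gives $v_i\cdot Mv_j=v_i\cdot H_{ij}v_j+O(\delta w_{ij})|v_i||v_j|$. The diagonal blocks of $H$ are $O(\delta)$. Summing over pairs,

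$$\langle(\mathcal Lf)^2\rangle=\mathcal E(f)+\sum_{i\ne j}\langle D_if\,D_jf\rangle\ge(c_1-C\delta)\langle\|v\|^2\rangle\ge c\,\mathcal E(f).$$

Applied to eigenfunctions, this shows that $\mathcal L$ has spectral gap at least $c$.

The Dirichlet form of one Metropolis move is at least $\mathcal E/(qN)$, and its holding probability is at least $1/q$. Its nontrivial eigenvalues thus lie in $[-1+2/q,\,1-c/(qN)]$. Taking $N$th powers proves the lemma. ∎

## 3 Application examples

### 3.1 The models

We consider Potts models with energy $E(\sigma)=\sum_{i<j}J_{ij}\mathbf 1[\sigma_i\ne\sigma_j]$.

#### 3.1.1 Expanding couplings

Let $q\ge3$. Let $J$ be symmetric, with nonnegative entries, zero diagonal and unit row sums. Put $\delta=\max J_{ij}$, so that $\delta\ge1/N$. Let $\gamma\ge0$ be an upper bound for the eigenvalues of $J$ on vectors of zero sum. There are two main examples.

* **Regular graphs.** Here $J$ is the adjacency matrix of a $\Delta$-regular graph divided by $\Delta$, so $\delta=1/\Delta$. For random regular graphs, any $\gamma>2\sqrt{\Delta-1}/\Delta$ is admissible with high probability [18].
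* **Long-range lattices.** On the periodic $d$-dimensional hypercubic lattice, take $J_{ij}\propto|i-j|_\infty^{-\theta}$ with $0\le\theta<d$. As $N\to\infty$, we have $\delta\to0$ and $N\min_{i\ne j}J_{ij}\to1-\theta/d$. Subtracting this minimum from the off-diagonal entries shows that any $\gamma>\theta/d$ is admissible for large $N$.

For small $\delta$, the caloric curve is described by the vectors $m_t=(m_1,m_2,\dots,m_2)\in\Sigma$, with $m_2=(1-t)/q$ and $m_1=m_2+t$. Set

$$u_t=\tfrac12|m_t|^2,\qquad \varepsilon_t=\tfrac12-u_t,\qquad \beta_t=t^{-1}\log(m_1/m_2).$$

Let $S$ be the Shannon entropy. Define $s(u_t)=S(m_t)$, and $s(u)=\log q$ for $u\le1/(2q)$. Then $s'(u_t)=-\beta_t$ and $\beta_{0+}=q$.

The function

$$(t^2\beta_t')'=t\Big[(1-t)^{-2}-(q-1)^2\big(1+(q-1)t\big)^{-2}\Big]$$

changes sign once, from negative to positive. So $\beta_t$ decreases on an interval $(0,t_s)$, which is the **branch with negative heat capacity**. It then increases to infinity, and returns to the value $q$ at a point $t_q>t_s$.

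Among the $m\in\Sigma$ with $|m|^2=2u_t$, the entropy is maximized exactly by the permutations of $m_t$ [19]. To see this, interpolate $-z\log z$ by a quadratic, with a double node at $m_2$ and a simple node at $m_1$. The third derivative of $-z\log z$ is positive, so the quadratic is an upper bound on $[0,m_1]$, with equality only at the nodes. All coordinates of $m$ lie in this interval, and the sum of the quadratic over them is fixed by $|m|^2$.

#### 3.1.2 The square lattice

Let $q\ge5$, and let $J$ be the adjacency matrix of the $L\times L$ torus, with $N=L^2$. Put $\beta_c=\log(1+\sqrt q)$ and $p_c=1-e^{-\beta_c}$.

Let $\phi^0$ and $\phi^1$ be the free and wired random-cluster measures on $\mathbb Z^2$ at $p_c$. By [20], they are distinct, and there is $c_0>0$ such that

$$\phi^0(0\text{ is connected to distance }n)\le e^{-c_0n}.\tag{5}$$

Their densities of open edges therefore satisfy $\rho_0<\rho_1=1-\rho_0$. The energies per site of the ordered and disordered phases are

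$$\varepsilon_o=2-2\rho_1/p_c,\qquad \varepsilon_d=2-2\rho_0/p_c.$$

We also use the domain Markov property, duality, finite energy and monotonicity in the boundary conditions [21]. In particular, the free measure on any finite subgraph of $\mathbb Z^2$ is dominated by $\phi^0$.

### 3.2 Monte Carlo methods

The *extended Metropolis algorithm* is the Metropolis chain for Eq. (1). We use two further methods.

#### 3.2.1 Metropolis with a truncated bath

Take expanding couplings and $(\varepsilon_e,\beta_e)=(\varepsilon_t,\beta_t)$. Abbreviate $m=m_t$, $\beta=\beta_t$, $u_*=u_t$ and $x^*=(m,\dots,m)$. With $u(x)=x\cdot Jx/(2N)$, Eq. (1) becomes $\pi\propto e^W$, where

$$W(x)=N\Big[\beta u-\frac\lambda2(u-u_*)^2\Big].$$

Write $y=x-x^*$, and let $\bar y$ be its average over sites. Define

$$R=\frac1N\|Jy\|^2,\qquad Q=\frac\beta2|\bar y|^2-\frac\lambda2(u-u_*)^2.$$

Given $0<R_0<R_1/3$, let $\chi(R)\in[0,1]$ be a fixed smooth step function of $\log(R/R_0)/\log(R_1/R_0)$. It equals $1$ for $R\le R_0$ and $0$ for $R\ge R_1$. Consequently,

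$$|R\chi'|+|R^2\chi''|\le C/\log(R_1/R_0).\tag{6}$$

The *truncated algorithm* is the Metropolis chain for $\tilde\pi\propto e^{\tilde W}$, where $\tilde W=W-N(1-\chi)Q$. If $\Pi$ is the projection onto site-independent vectors and $J_\perp=J-\Pi$, then

$$\tilde W=N\beta u_*+\beta\,x^*\!\cdot y+\frac\beta2\,y\cdot J_\perp y+N\chi Q.\tag{7}$$

On a $\Delta$-regular graph, one move costs $O(\Delta)$ operations if $Jx$ is stored.

#### 3.2.2 Cluster algorithm

On the square lattice, open each edge joining equal spins independently with probability

$$p(\sigma)=1-\exp\big[-\max\{\beta_\omega(E(\sigma)),0\}\big].$$

This gives a bond configuration $\xi$. Let $\hat\pi(\sigma,\xi)$ be the joint law when $\sigma\sim\pi$. Recolor the clusters independently and uniformly to obtain $\sigma'$, and accept with probability $\min\{1,\hat\pi(\sigma',\xi)/\hat\pi(\sigma,\xi)\}$.

This is the *extended SW algorithm* with detailed balance of [4,5].

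### 3.3 Results and discussions

#### 3.3.1 Bounded decorrelation time for expanding couplings

**Theorem 1.** *Let $q\ge3$ and $\gamma<2/q$, and let $\mathcal T$ be a compact subinterval of $(0,t_q)$. There is $\lambda_0$ with the following property. For every $\lambda\ge\lambda_0$ and $\eta>0$ there are $R_0,R_1,\delta_0,c,C>0$ such that, for all $N$, all expanding couplings with $\delta\le\delta_0$ and all $t\in\mathcal T$:*

**(a)** *The ensemble selects the prescribed energy: $\pi(|E/N-\varepsilon_t|>\eta)\le Ce^{-cN}$.*

**(b)** *The truncated algorithm has $\tau\le C$ for every observable. From any initial configuration, $M$ steps followed by a uniform permutation of the colors give a law within $e^{CN-cM}+Ce^{-cN}$ of $\pi$ in total variation.*

**(c)** *The extended Metropolis algorithm itself has $\tau_M\le C$ for all $M\le e^{cN}$.*

*Proof.* The constants are chosen in the order $\lambda,R_1,R_0,\delta_0$, uniformly for $t\in\mathcal T$. We take $\sqrt{R_1}\le\min\{\eta,t/8\}$. Note that $\beta\gamma<2$.

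For $v\in T$ and $\nu$ in the interior of $\Sigma$,

$$\sum_av(a)^2/\nu(a)\ge\Big(\sum_a|v(a)|\Big)^2\ge2|v|^2.\tag{8}$$

In particular, the relative entropy satisfies $\mathrm{KL}(\nu'|\nu)\ge|\nu'-\nu|^2$. We also have

$$|\bar y|\le\sqrt R,\qquad |u-u_*|=\frac{|(x+x^*)\cdot Jy|}{2N}\le\sqrt R.\tag{9}$$

**Step 1: the variational problem.** For $x\in\Sigma^N$ let

$$\mathcal F(x)=\frac1N\Big[\sum_iS(x_i)+W(x)\Big],\qquad \mathcal F_*=\mathcal F(x^*)=s(u_*)+\beta u_*.$$

Put $V=N^{-1}\sum_i|x_i-\bar x|^2$. By Eq. (8) and the definition of $\gamma$,

$$\mathcal F\le S(\bar x)-V+\beta u-\frac\lambda2(u-u_*)^2,\qquad 2u\le|\bar x|^2+\gamma V.\tag{10}$$

We maximize the right side of the first inequality over the compact set of $(\bar x,V,u)\in\Sigma\times[0,1]\times[0,\frac12]$ obeying the second.

We have $S(\bar x)\le s(|\bar x|^2/2)$. The function $s$ is nonincreasing, with $|s'|\le q$ below $u_{t_q}$. Therefore

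$$S(\bar x)-V\le s(u)-(1-q\gamma/2)V\qquad\text{for }u\le u_{t_q}.\tag{11}$$

Since $s$ is bounded, smooth near $u_*$ and has $s'(u_*)=-\beta$, for large $\lambda$ the function $s(u)+\beta u-\frac\lambda2(u-u_*)^2$ has its unique maximum at $u_*$. For large $\lambda$ the quadratic term also rules out $u>u_{t_q}$.

The maximum in Eq. (10) is thus $\mathcal F_*$. It is attained only when $V=0$, $u=u_*$ and $\bar x$ is a permutation of $m$. By compactness, if $\mathcal F(x)$ is close to $\mathcal F_*$, then $x$ is close to a color permutation of $x^*$ in the norm $\|\cdot\|/\sqrt N$. This holds uniformly in $N$ and $J$.

Replacing $W$ by $\tilde W$ gives the functional $\tilde{\mathcal F}=\chi\mathcal F+(1-\chi)\mathcal F_0$, where

$$\mathcal F_0-\mathcal F_*=-\frac1N\sum_i\mathrm{KL}(x_i|m)+\frac{\beta}{2N}\,y\cdot J_\perp y\le-\Big(1-\frac{\beta\gamma}2\Big)\frac{\|y\|^2}N.$$

Here we used $m(a)\propto e^{\beta m(a)}$. Wherever $\chi>0$, Eq. (9) gives $|\bar x-m|\le t/8$. So near-maximizers of $\tilde{\mathcal F}$ are close to $x^*$ itself.

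**Step 2: concentration.** Let $G=\{R\le R_0/2\}$. Its $q$ distinct images under color permutations are disjoint. Call their union $G'$. We claim that

$$\tilde\pi(G^c)+\pi(G'^{\,c})\le Ce^{-cN}.\tag{12}$$

Both $W/N$ and $\tilde W/N$ are Lipschitz in the seminorm $\|J\cdot\|/\sqrt N$. Under the product measure $m^{\otimes N}$ the mean of $R$ is at most $\delta$. The Gibbs variational principle then bounds both partition functions below by $\exp[N(\mathcal F_*-C\sqrt\delta)]$.

Since $\operatorname{tr}J^2\le N\delta$, the set $J\Sigma^N$ has Gaussian width at most $N\sqrt{q\delta}$. By Sudakov's inequality [22], it is covered by $\exp(CN\delta/\eta_1^2)$ balls of radius $\eta_1\sqrt N$, for any $\eta_1>0$.

Partition the configurations in $G^c$ according to these balls. A class with barycenter $\hat x$ has at most $\exp\sum_iS(\hat x_i)$ members, by subadditivity of entropy. Its total weight is therefore at most $\exp[N(\tilde{\mathcal F}(\hat x)+C\eta_1)]$.

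If $\eta_1\le\sqrt{R_0}/8$, then $\|\hat x-x^*\|^2/N\ge R(\hat x)\ge R_0/8$. Step 1 gives $\tilde{\mathcal F}(\hat x)\le\mathcal F_*-\eta_2$, with $\eta_2>0$ independent of $\eta_1$ and $\delta$. Choosing first $\eta_1$ and then $\delta_0$ small proves the bound for $\tilde\pi$. The same argument applies to $\pi$ and $G'^{\,c}$. Equations (9) and (12) prove (a).

**Step 3: the convexity criterion.** We apply Lemma 2 to $\tilde W$, with

$$w_{ij}=J_{ij}+(J^2)_{ij}+1/N.$$

We can write $\tilde W=N\Phi(\bar y,u,R)$ with $\Phi$ smooth and independent of $N$. The vectors $N\nabla_iu=(Jx)_i$ and $N\nabla_iR=2(J^2y)_i$ are bounded, so the chain rule gives condition 1. Moving two spins changes these vectors by $O(\delta)$ and the arguments of $\Phi$ by $O(1/N)$. This gives condition 2.

It remains to prove Eq. (4). If $R\ge R_1$, the Hessian is $\beta J_\perp$, and Eq. (8) gives Eq. (4) with constant $2-\beta\gamma$.

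Suppose $R\le R_1$. For the rest of this step, only constants written $C'$ may depend on $R_0$ and $R_1$. Let $A=\beta\,\mathrm{Id}-\lambda mm^{\mathsf T}$. From Eq. (9),

$$|Q|\le CR,\qquad\|\nabla(NQ)\|\le C\sqrt{NR},\qquad\|\nabla R\|\le2\sqrt{R/N},\qquad\|\nabla^2R\|\le2/N.$$

Moreover, in operator norm,

$$\nabla^2(NQ)=\beta\Pi-\frac\lambda N(Jx)(Jx)^{\mathsf T}-\lambda(u-u_*)J=\Pi\otimes A+O(\sqrt R).$$

Put $\Theta=\sqrt{R_1}+1/\log(R_1/R_0)$. Equations (6) and (7) now give

$$\nabla^2\tilde W=\beta J_\perp+\chi\,\Pi\otimes A+O(\Theta),\qquad\|\nabla\tilde W-\beta x^*\|\le C\sqrt{NR_1},\qquad|\nabla_i\tilde W|\le C.\tag{13}$$

We have $\nu_i(a)\propto\exp[\nabla_i\tilde W\cdot e_a+O(C'\delta)]$. Hence, for small $\delta$, the $\nu_i(a)$ are bounded below independently of the truncation, and

$$\frac1N\sum_i|\nu_i-m|^2\le CR_1+C'\delta^2.$$

Write $v_i=\bar v+h_i$ with $\sum_ih_i=0$, and expand $\sum_{i,a}v_i(a)^2/\nu_i(a)$. Use Eq. (8) for the term quadratic in $h$. In the other two terms replace $\nu_i$ by $m$, after which the cross term vanishes. By Cauchy–Schwarz and Eq. (13), the left side of Eq. (4) is at least

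$$N\Big[\sum_a\frac{\bar v(a)^2}{m(a)}-\chi\,\bar v\cdot A\bar v\Big]+(2-\beta\gamma)\|h\|^2-(C\Theta+C'\delta)\|v\|^2.\tag{14}$$

Consider the bracket for $\chi=1$. On $T$ we have $m\cdot\bar v=t\,\bar v(1)$. Where this vanishes, the bracket equals $(1/m_2-\beta)|\bar v|^2$, and $\beta<1/m_2$ by the mean value theorem. So the bracket is positive definite on $T$ for large $\lambda$.

By Eq. (8) the bracket is also positive definite for $\chi=0$, and hence uniformly for $0\le\chi\le1$. Since $\|v\|^2=N|\bar v|^2+\|h\|^2$, choosing first $\Theta$ and then $\delta_0$ small proves Eq. (4).

**Step 4: conclusion.** Lemma 2 gives the bound on $\tau$ in (b). Since $\min\tilde\pi\ge e^{-CN}$, it also gives distance at most $e^{CN-cM}$ from $\tilde\pi$ after $M$ steps. We have $\tilde\pi(\cdot\,|G)=\pi(\cdot\,|G)$, so Eq. (12) and color symmetry complete the proof of (b).

One move changes $R$ by $O(1/N)$, so the two algorithms have the same transition probabilities from $G$. By Eq. (12) and color symmetry, their stationary energy trajectories over $M$ steps differ in total variation by at most $CMNe^{-cN}$. Since $0\le E\le N$, it follows that

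$$M\operatorname{Var}_\pi\bar E_M\le C\operatorname{Var}_\pi E+CM^2N^3e^{-cN}.$$

Finally, $\operatorname{Var}_\pi E\ge c$. Indeed, on $G$ at least half the sites satisfy $|(Jx)_i-m|\le t/8$. At such a site, colors 1 and 2 give energies differing by at least $t/2$, and both have conditional probability bounded below. The variance of $E$ dominates the average of these single-site conditional variances. This proves (c), after reducing $c$. ∎

These macrostates are indeed anomalous. Equation (11) and the covering of Step 2 bound the number of configurations with $|E/N-\varepsilon_t|\le\eta$ by $\exp[N(s(u_t)+o(1))]$, as $\delta\to0$ and then $\eta\to0$. Typical samples of $m_t^{\otimes N}$ give the matching lower bound. For $t<t_s$, the sampled energies thus lie in a convex intruder of extensive depth.

Theorem 1 applies to random regular graphs of large fixed degree, and to hypercubic lattices with $\theta<2d/q$. For $d=2$ and $q=10$, the latter condition is $\theta<0.4$.

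#### 3.3.2 A lower bound for the square lattice

Equation (1) depends on $\beta_e$ and $\varepsilon_e$ only through $\beta_e-\lambda\varepsilon_e$. We may therefore set $\beta_e=\beta_c$ and vary $\varepsilon_e=\varepsilon$.

**Theorem 2.** *Let $q\ge5$ and $\lambda>0$, and let $I\subset(\varepsilon_o,\varepsilon_d)$ be a closed interval of positive length. There is $c>0$ such that, whenever $L$ is a sufficiently large power of two, the extended Metropolis and extended SW algorithms both satisfy*

$$\frac1{|I|}\int_I\tau(\varepsilon)\,d\varepsilon\ge\frac{cL}{(\log L)^2}.$$

The proof constructs an observable that follows the volume of the ordered phase and changes only near interfaces.

*Proof.* For the SW algorithm, let $\hat\pi$ be as in Section 3.2.2. For the Metropolis algorithm, define auxiliary bonds in the same way with $p\equiv p_c$. In both cases,

$$|p-p_c|\le\lambda|E/N-\varepsilon|,\qquad|\partial_\varepsilon p|\le\lambda.\tag{15}$$

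Let $\mathbb P$ be the canonical joint law of spins and bonds on the torus at $\beta_c$. Its bond marginal is the random-cluster measure. Let $b$ count the open edges. All estimates below are uniform for $\varepsilon\in I$.

**Step 1: pure phases.** Let $\Lambda$ be a rectangle with $|\Lambda|$ edges and sides at most $L'$. For $i=0,1$,

$$\big|\phi^i_\Lambda(b)-\rho_i|\Lambda|\big|\le CL',\qquad\phi^i_\Lambda\big[(b-\rho_i|\Lambda|)^2\big]\le CL'^3.\tag{16}$$

To prove this for $i=0$, reveal under $\phi^0$ the clusters meeting $\partial\Lambda$. The remaining edges of $\Lambda$ have a free measure. So, for any edge $f$,

$$0\le\rho_0-\phi^0_\Lambda(f\text{ open})\le\phi^0(f\leftrightarrow\partial\Lambda).$$

Revealing instead the cluster of $f$ under $\phi^0_\Lambda$ gives

$$\phi^0_\Lambda(f,f'\text{ open})\le\rho_0^2+\phi^0(f\leftrightarrow f').$$

Summing with Eq. (5) yields the first bound in Eq. (16), and $\phi^0_\Lambda(b^2)\le\rho_0^2|\Lambda|^2+C|\Lambda|$. Together these imply the second bound. The case $i=1$ follows by duality.

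**Step 2: the Gaussian ensemble has a relative entropy of surface order.** Cut the torus into two rectangles of width $L$ and heights $h$ and $L-h$, where

$$2L\big[h\rho_0+(L-h)\rho_1\big]=p_c(2-\varepsilon)N+O(L).$$

Close the edges lying in neither rectangle, and open the boundary edges of the second. This event has probability at least $e^{-CL}$. Given it, the rectangles carry the free and wired measures. By Eq. (16) and Chebyshev's inequality,

$$\mathbb P\big(|b-p_c(2-\varepsilon)N|\le CL^{3/2}\big)\ge e^{-CL}.$$

Given the spins, $b$ is binomial with parameters $2N-E$ and $p_c$. Hoeffding's inequality gives

$$\mathbb P\big(|b-p_c(2N-E)|>KL^{3/2}\big)\le2e^{-K^2L}.$$

Taking $K$ large, we find $\mathbb P(|E-N\varepsilon|\le CL^{3/2})\ge e^{-CL}$. With $\mathbb P_{\rm spin}$ the spin marginal, it follows that

$$\mathrm{KL}(\pi|\mathbb P_{\rm spin})+\frac\lambda{2N}\big\langle(E-N\varepsilon)^2\big\rangle=-\log\mathbb P\big[e^{-\lambda(E-N\varepsilon)^2/2N}\big]\le CL.$$

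The bonds add at most $CN\langle(p-p_c)^2\rangle\le CL$ to the relative entropy, by Eq. (15). We conclude that

$$\mathrm{KL}(\hat\pi|\mathbb P)\le CL,\qquad\langle E\rangle=N\varepsilon+O(L^{3/2}),\qquad\hat\pi(b)=p_c(2-\varepsilon)N+O(L^{3/2}).\tag{17}$$

**Step 3: the cost of interfaces is additive.** Let $\ell$ be the smallest power of two exceeding $(16/c_0)\log L$. Divide the torus into squares of side $\ell$, and call the union of two adjacent closed squares a *domino*.

A domino is *open* if an open path crosses it lengthwise, and *dual* if a dual path does. It is *mixed* if neither occurs. By planar duality, a mixed domino is crossed in the short direction by both an open path and a dual path.

The dominoes form four tilings of the torus. Fix one, say by horizontal dominoes. For an event $\mathcal A$ in one domino, define

$$\mathfrak z(\mathcal A)=\mathbb P(\text{the reflected copies of }\mathcal A\text{ occur in all dominoes of the tiling})^{2\ell^2/N}.$$

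The measure $\mathbb P$ is reflection positive through lines of sites. Indeed, given the spins and bonds on the two reflection lines, the halves are independent and identically distributed. The chessboard estimate [23] then states that the copies occur in any $j$ prescribed dominoes with probability at most $\mathfrak z(\mathcal A)^j$. It also implies that $\mathfrak z$ is subadditive.

Write the mixed event as a union of at most $(2\ell+1)^4$ events $\mathcal A$, by specifying the endpoints of its two short crossings. If all reflected copies of such an event occur, the paths join up. Every column of dominoes then contains an open path and a dual path winding vertically around the torus.

Delete the $2L$ edges that wrap around the torus. Use the open paths in the odd columns and the dual paths in the even columns. They show that the resulting box has at least $L/(4\ell)$ distinct clusters crossing from bottom to top.

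Passing to the free measure on this box costs a factor of at most $q^{2L}$. Specify a starting vertex on the bottom side for each crossing cluster, and reveal the clusters successively. Each time, the remainder has a free measure, so Eq. (5) applies. Therefore

$$\mathfrak z(\mathcal A)\le\Big[q^{2L}\big(Le^{-c_0(L-1)}\big)^{L/(4\ell)}\Big]^{2\ell^2/N}=e^{-c_0\ell/2+o(1)}.$$

Hence $\mathfrak z(\text{mixed})\le L^{-7}$ for large $L$. If $n_j$ counts the mixed dominoes in tiling $j$, then

$$\mathbb P\big[L^{5n_j}\big]\le(1+L^{-2})^N\le e,\qquad j=1,\dots,4.\tag{18}$$

**Step 4: few blocks lie outside the pure phases.** Put $\kappa=p_c|I|/64$. Let $k$ be a large power of two, depending only on $\kappa$ and $q$. Let $r$ be the smallest power of two exceeding $8k\ell\kappa^{-1}\sqrt{\log L}$, so that $r^2\le C(\log L)^3$.

Divide the torus into *blocks* of side $r$, and each block into *cells* of side $k\ell$. Assign each edge to the block and cell containing its left or lower endpoint. Write $d_B$ and $d_D$ for the fractions of open edges in a block $B$ and a cell $D$.

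Call $B$ *atypical* if $d_B$ is at distance at least $\kappa$ from both $\rho_0$ and $\rho_1$. Let $n$ count the atypical blocks. We claim that

$$r^2\,\hat\pi(n)\le CL(\log L)^2.\tag{19}$$

In each cell, consider the ring formed by the second layer of $\ell$-squares from its boundary. Let $O_D$ and $O_D^*$ be the events that this ring contains an open or a dual circuit, respectively, around the center of the cell. Define

$$Y_D^1=\rho_0-d_D,\qquad Y_D^2=d_D-\rho_1,\qquad Y_D^3=\mathbf 1_{O^*_D}(d_D-\rho_0),\qquad Y_D^4=\mathbf 1_{O_D}(\rho_1-d_D).$$

These variables lie in $[-1,1]$ and depend only on the edges of $D$.

Given all other edges, each has conditional mean at most $C/k\le\kappa/2$ under $\mathbb P$. For $Y^1_D$ and $Y^2_D$ this follows from monotonicity and Eq. (16). For $Y^3_D$, condition on the outermost dual circuit in the ring. Its interior has a free measure, dominated by $\phi^0$, and contains all but a fraction $C/k$ of the cell. For $Y^4_D$, the interior of the outermost open circuit is wired and dominates $\phi^1$.

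Call a block *exceptional* if, for some $j$, the average of $Y^j_D$ over its cells is at least $\kappa$. Given all edges outside the block, the Azuma–Hoeffding inequality bounds the probability of this event by

$$4\exp\big[-\kappa^2(r/k\ell)^2/8\big]\le L^{-7}.$$

So the number $n_5$ of exceptional blocks also satisfies Eq. (18).

Now suppose that a block contains no mixed domino. Two perpendicular dominoes sharing a square cannot be one open and the other dual, since their crossings would intersect. Hence the dominoes of the block are all open or all dual. Gluing their crossings shows that $O_D$ holds in every cell, or that $O_D^*$ holds in every cell.

If this block is atypical, it is therefore exceptional. Thus $n\le n_1+\dots+n_5$, and Hölder's inequality gives $\mathbb P[L^n]\le e$. The entropy inequality and Eq. (17) yield

$$\hat\pi(n)\log L\le\mathrm{KL}(\hat\pi|\mathbb P)+\log\mathbb P[L^n]\le CL,$$

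which proves Eq. (19).

**Step 5: the slow observable.** Define

$$F(z)=\int_0^z\mathbf 1\big[\operatorname{dist}(z',\{\rho_0,\rho_1\})>2\kappa\big]\,dz',\qquad X(\xi)=2r^2\sum_BF(d_B),$$

and let $g(\sigma)=\hat\pi(X\,|\,\sigma)$. Then $|X-b|\le16\kappa N$.

Changing one edge changes $X$ by at most one. For large $L$, changing up to four edges leaves $X$ unchanged unless one of them belongs to an atypical block.

For the Metropolis algorithm, couple the bonds of two configurations that differ at one site so that they agree on all other edges. The square of the change in $g$ is at most $16$ times the conditional probability that an edge at this site belongs to an atypical block. The Dirichlet form of $N$ moves is at most $N$ times that of one move, because $1-z^N\le N(1-z)$ on $[-1,1]$. Summing over sites gives $\mathcal D(g)\le Cr^2\hat\pi(n)$.

For the SW algorithm, let $N_c(\xi)$ be the number of clusters. The stationary probability of an accepted transition $\sigma\to\xi\to\sigma'$ is

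$$q^{-N_c(\xi)}\min\{\hat\pi(\sigma,\xi),\hat\pi(\sigma',\xi)\}.$$

This is symmetric in $\sigma$ and $\sigma'$, and its sum over $\sigma'$ is at most $\hat\pi(\sigma,\xi)$. Inserting $X(\xi)$ between $g(\sigma)$ and $g(\sigma')$, we obtain

$$\mathcal D(g)\le2\,\hat\pi\big[(g-X)^2\big]=2\big\langle\operatorname{Var}(X\,|\,\sigma)\big\rangle\le2r^2\hat\pi(n).$$

The last step is the Efron–Stein inequality, which applies because the bonds are independent given the spins.

By Eq. (19), both algorithms therefore satisfy $\mathcal D(g)\le CL(\log L)^2$. Russo's formula and Eq. (15) also give

$$|\langle\partial_\varepsilon g\rangle|\le2\lambda r^2\hat\pi(n)=o(N).$$

Finally, Eq. (17) and the choice of $\kappa$ give

$$[\langle E\rangle]_I=|I|N+o(N),\qquad\big|[\langle g\rangle]_I\big|\ge\tfrac12p_c|I|N-o(N).$$

Lemma 1 now yields $\int_I(\tau+1)\,d\varepsilon\ge cN/[L(\log L)^2]$, which proves the theorem. ∎

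In [4], the cost of a caloric curve is measured by adding the decorrelation times of about $\sqrt N$ runs. Place these runs on an evenly spaced grid with a uniformly random offset. By Theorem 2, the expected sum is at least $cN/(\log N)^2$. For the algorithms treated here, the effective exponent is thus at least $1$, compared with the estimate $0.7$.

## 4 Final remarks

The benefit of a finite bath depends on the geometry of the couplings. With sufficient spectral expansion, the uniform mode is the only unstable one, and the bath stabilizes it. The decorrelation time along the anomalous branch is then independent of the system size. On the square lattice, a change of energy at coexistence requires interfaces to move. This forces an averaged exponent of at least $1/2$ in every part of the latent-heat interval.

The results have the following limits.

* In Theorem 1, the threshold $\delta_0$ is not explicit, and we do not claim that $\gamma<2/q$ is sharp. The limit $M\to\infty$ is controlled for the truncated algorithm. For the untruncated one, the bound covers exponentially long stationary runs.
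* Theorem 2 concerns averages over energy. It does not exclude a smaller $\tau$ at an individual energy, such as the one tested in [4]. It does not cover the SW variant without detailed balance, whose stationary law is unknown.

It remains open whether the lower bound holds at each coexistence energy, and whether $\tau$ is of order $L$ when the two phases form parallel strips.
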